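\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\CP}{\mathscr{C\!P}}
\newcommand{\unf}{\mathcal{T}_{\varepsilon}}
\newcommand{\ex}[1]{\left\langle #1\right\rangle}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\ts}{\overset{2}{\rightharpoonup}}
\newcommand{\tsq}[1]{\overset{2}{\rightharpoonup}_{#1}}

\title{An elementary construction of stochastic two-scale Young measures}
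\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Heida, Neukamm and Varga that represents a stochastic two-scale limit in the mean as an average of quenched two-scale cluster points. We regard the norm and the test integrals of a realization as one point of a compact cube. The Young measure and its support then come from a single application of Fatou's lemma and the Riesz representation theorem, and no result from the theory of Young measures is assumed. Two examples show how the statement has to be read when the realizations are unbounded.
\end{abstract}

\setlength{\parindent}{0pt}
\tableofcontents

\section{Introduction}

In this paper we revisit the link between the two notions of stochastic two-scale convergence that was established by Heida, Neukamm and Varga in \cite{HNV22}. Our aim is a short and self-contained proof of their main result, the existence of \textit{stochastic two-scale Young measures}.
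\medskip

Two-scale convergence goes back to Nguetseng \cite{Ngu89} and Allaire \cite{All92}, who used it to detect periodic oscillations of a prescribed length $\eps$. In the framework for random media of Papanicolaou and Varadhan \cite{PV79}, the periodicity cell is replaced by a probability space $\Omega$ with shifts $\tau_x$. A random field $u_\eps$ on a domain $Q$ is then examined through the integrals
\begin{equation}\label{eq:test}
\int_Q u_\eps(\omega,x)\,\varphi(\tau_{\frac x\eps}\omega,x)\,dx .
\end{equation}
There are two ways of letting $\eps$ tend to zero:
\begin{itemize}
\item Convergence \textit{in the mean}, due to Bourgeat, Mikeli\'c and Wright \cite{BMW94}, concerns the expectation of \eqref{eq:test}. It amounts to weak convergence after \textit{stochastic unfolding}, see \cite{HNV18,HNV22}.
\item \textit{Quenched} convergence, due to Zhikov and Pyatnitskii \cite{ZP06}, concerns \eqref{eq:test} for a single $\omega$. Here the limit, and also the subsequence needed to reach it, may vary with $\omega$.
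\end{itemize}
By \cite[Theorem 3.15]{HNV22}, a bounded sequence in $L^p(\Omega\times Q)$ has a subsequence whose limit in the mean is the average of a family of probability measures $\nu_\omega$ carried by the quenched cluster points. The result first appeared in the preprint \cite{HNV18}, and we know of no proof other than the original one. That proof builds a Polish space of triples (functional, scale, radius) and, inside it, an $\omega$-dependent family of closed subsets with coercive functions on them. Their properties are collected in the seven parts of \cite[Lemma 3.21]{HNV22}. Balder's compactness theorem \cite{Bal84} is then used with four different normal integrands.
\medskip

Our argument rests on two observations. First, if infinite values are allowed, the norm of $u_\eps(\omega,\cdot)$ and countably many of the integrals \eqref{eq:test} form a point $Z_\eps(\omega)$ of a \textit{fixed compact} cube $K$. Thus there is no tightness to check, and only continuous functions on $K$ are needed. Second, for each such function $f$, Fatou's lemma gives
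\begin{equation*}
\text{weak limit of }f(Z_\eps)\ \leq\ \limsup_{\eps\to0}f(Z_\eps)\qquad\text{almost surely.}
\end{equation*}
This inequality says that the weak limit is the integral of $f$ against a probability measure on the cluster points of $Z_\eps(\omega)$. Cluster points with a finite norm coordinate are quenched two-scale limits by H\"older's inequality, and the theorem follows. Apart from the ergodic theorem we use only textbook integration theory and functional analysis. The measure we obtain is the same as in \cite{HNV22}, see Remark~\ref{R:same}.
\medskip

The ingredients have a long history. The idea of recording the test integrals together with the norm is taken from \cite{HNV22}, and Rossi and Savar\'e \cite{RS06} use a similar device for the weak topology of a Hilbert space. Lemma~\ref{L:compact} below is the classical existence theorem for Young measures \cite{You37,Tar79,Ball89} in the compact case, with the description of the support given in \cite{Bal84}. Its proof follows the usual route through weak limits and the Riesz theorem, as in \cite{EGH00}. Compactifying the target is a standard device in this theory, see \cite{Bal00}, as is the argument for Dirac measures in Step~4. Step~1 is the compactness argument of \cite{All92,ZP06}. Our contribution is the reduction of the two-scale theorem to this elementary case.
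\medskip

One point of the statement needs care. In \cite{HNV22}, quenched limits and cluster points are defined only for sequences that are bounded in $L^p(Q)$, and a bound in $L^p(\Omega\times Q)$ does not imply this for the realizations. If the realizations are bounded, Theorem~\ref{T:main} gives every assertion of \cite[Theorem 3.15]{HNV22} as printed. If they are not, two of the printed assertions can fail, and Theorem~\ref{T:main} gives their correct form, see Remark~\ref{R:compare}.
\medskip

\textbf{Structure of the paper.} Section~\ref{S:model} fixes the probabilistic setting. Section~\ref{S:main} introduces the two notions of convergence and contains the theorem and its proof. Section~\ref{S:examples} presents the two examples with unbounded realizations.

\section{Stationary and ergodic random media}\label{S:model}

We work in the setting of \cite{HNV22}. Products of measure spaces are understood to be completed.

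\begin{assumption}\label{A:model}
The probability space $(\Omega,\mathcal F,P)$ is complete and separable, and the maps $\tau_x:\Omega\to\Omega$, $x\in\R^d$, have the following properties:
\begin{enumerate}[label=(\roman*)]
\item (Action). $\tau_0$ is the identity, and $\tau_x\circ\tau_y=\tau_{x+y}$.
\item (Stationarity). Each $\tau_x$ is measurable and preserves $P$.
\item (Joint measurability). The map $(\omega,x)\mapsto\tau_x\omega$ is measurable on $\Omega\times\R^d$.
\item (Ergodicity). A measurable set that is invariant under all $\tau_x$ has probability $0$ or $1$.
\end{enumerate}
\end{assumption}

Expectations are denoted by $\ex{\cdot}$, and $\eps$ runs through a sequence of positive numbers tending to zero. We fix a bounded open set $Q\subset\R^d$ and dual exponents $p,q\in(1,\infty)$. The ergodic theorem is needed in the following form.

\begin{thm}[{Birkhoff, see \cite[Theorem 7.2]{JKO94}}]\label{T:birkhoff}
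Let $a:\Omega\to\R$ be bounded and measurable. For $P$-a.a.~$\omega$, the function $x\mapsto a(\tau_x\omega)$ is measurable and
\begin{equation*}
\lim_{\eps\to0}\int_Q a(\tau_{\frac x\eps}\omega)\,b(x)\,dx=\ex{a}\int_Q b\,dx\qquad\text{for all }b\in L^2(Q).
\end{equation*}
\end{thm}

\textbf{Random fields.} The space $\sB^p:=L^p(\Omega\times Q)$ is separable and reflexive, with dual $\sB^q$. Its closed balls are weakly compact, and every norm-open set is a countable union of them. Hence the weak and the norm topology have the same Borel sets, and these are generated by the closed balls. For $u\in\sB^p$ we fix an arbitrary representative such that $u(\omega):=u(\omega,\cdot)$ lies in $L^p(Q)$ for every $\omega$.

\section{Two-scale convergence and Young measures}\label{S:main}

Sections~\ref{S:mean} and~\ref{S:quenched} contain the definitions. The theorem is stated and proved in Section~\ref{S:young}.

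\subsection{Convergence in the mean}\label{S:mean}

By Fubini's theorem, the bijection $(\omega,x)\mapsto(\tau_{\frac x\eps}\omega,x)$ of $\Omega\times Q$ preserves $P\otimes dx$. Therefore
\begin{equation*}
(\unf u)(\omega,x):=u(\tau_{-\frac x\eps}\omega,x),\qquad (\unf^*\varphi)(\omega,x):=\varphi(\tau_{\frac x\eps}\omega,x)
\end{equation*}
define an isometry $\unf$ of $\sB^p$, the stochastic unfolding operator, and its adjoint on $\sB^q$. A sequence $(u_\eps)$ in $\sB^p$ \textit{two-scale converges in the mean} to $u$, written $u_\eps\ts u$, if $\unf u_\eps\weakto u$ weakly in $\sB^p$.

\subsection{Quenched convergence}\label{S:quenched}

Fix a countable dense subset $\sD_\Omega$ of $L^q(\Omega)$ consisting of bounded functions, and a countable dense subset $\sD_Q$ of $L^q(Q)$ consisting of functions in $C(\overline Q)$. Both are assumed to contain the constant $1$. Let $\sD_0$ be the rational span, and $\sD$ the real span, of the products $a(\omega)b(x)$ with $a\in\sD_\Omega$ and $b\in\sD_Q$. Then $\sD_0$ is countable and dense in $\sB^q$.

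\begin{lemma}[Admissible realizations]\label{L:admissible}
There is a set $\Omega_0$ of full measure such that for all $\omega\in\Omega_0$, $\varphi\in\sD_0$ and $g\in C(\R)$,
\begin{equation}\label{eq:admissible}
\lim_{\eps\to0}\int_Q g\big(\unf^*\varphi(\omega,x)\big)\,dx=\ex{\int_Q g(\varphi)\,dx}.
\end{equation}
In particular, $\|\unf^*\varphi(\omega,\cdot)\|_{L^q(Q)}\to\|\varphi\|_{\sB^q}$.
\end{lemma}
\begin{proof}
Each of the countably many powers $\varphi^k$ is a finite sum of products $a(\omega)b(x)$ with bounded factors. So Theorem~\ref{T:birkhoff} gives one set $\Omega_0$ on which \eqref{eq:admissible} holds for all $\varphi\in\sD_0$ and all polynomials $g$. Since $\varphi$ is bounded, the Weierstrass approximation theorem extends this to continuous $g$.
\end{proof}

We keep this set $\Omega_0$ from now on. It has the properties required of the admissible set in \cite[Lemma 3.5]{HNV22}: take $g(t)=|t|^p$, $|t|^q$ and $t^2$, and polarize. For $\omega\in\Omega_0$, $w\in L^p(Q)$, $v\in\sB^p$ and $\varphi\in\sD$ we put
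\begin{equation*}
(J^\omega_\eps w)(\varphi):=\int_Q w(x)\,\unf^*\varphi(\omega,x)\,dx,\qquad (J_0v)(\varphi):=\ex{\int_Q v\varphi\,dx}.
\end{equation*}

\begin{defn}[Quenched limits and cluster points]\label{D:quenched}
Let $\omega\in\Omega_0$ and let $(w_\eps)$ be a sequence in $L^p(Q)$. We write $w_\eps\tsq{\omega}v$ if $(w_\eps)$ is bounded and $(J^\omega_\eps w_\eps)(\varphi)\to(J_0v)(\varphi)$ for all $\varphi\in\sD_0$, and hence for all $\varphi\in\sD$. The set $\CP(\omega,(w_\eps))$ consists of all $v\in\sB^p$ such that $w_\eps\tsq{\omega}v$ along some subsequence.
\end{defn}

For bounded $(w_\eps)$ this is the set of \cite[Definition 3.11]{HNV22}, because the metric used there describes pointwise convergence on $\sD$.

\subsection{Two-scale Young measures}\label{S:young}

A \textit{Young measure} on a topological space is a family $\{\nu_\omega\}_{\omega\in\Omega}$ of Borel probability measures such that $\nu_\omega(B)$ is measurable in $\omega$ for each Borel set $B$. We give $\sB^p$ its weak topology.

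\begin{thm}[{cf.~\cite[Theorem 3.15]{HNV22}}]\label{T:main}
Every bounded sequence $(u_\eps)$ in $\sB^p$ has a subsequence (not relabeled) for which there is a Young measure $\{\nu_\omega\}$ on $\sB^p$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item (Concentration). The measure $\nu_\omega$ is concentrated on $\CP(\omega):=\CP(\omega,(u_\eps(\omega)))$ for every $\omega\in\Omega_0$ with $\liminf_{\eps\to0}\|u_\eps(\omega)\|_{L^p(Q)}<\infty$, and in particular for $P$-a.a.~$\omega$.
\item (Lower bound). We have
\begin{equation*}
\int_\Omega\int_{\sB^p}\|v\|_{\sB^p}^p\,d\nu_\omega(v)\,dP(\omega)\leq\liminf_{\eps\to0}\|u_\eps\|_{\sB^p}^p.
\end{equation*}
\item (Limit in the mean). We have $u_\eps\ts u:=\int_\Omega\int_{\sB^p}v\,d\nu_\omega(v)\,dP(\omega)$.
\item (Dirac case). Suppose that $\nu_\omega=\delta_{v_\omega}$ for $P$-a.a.~$\omega$. Then there is a further subsequence, independent of $\omega$, along which for $P$-a.a.~$\omega$
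\begin{equation}\label{eq:dirac}
\big(J_\eps^\omega u_\eps(\omega)\big)(\varphi)\to(J_0v_\omega)(\varphi)\qquad\text{for all }\varphi\in\sD.
\end{equation}
Thus $u_\eps(\omega)\tsq{\omega}v_\omega$ for $P$-a.a.~$\omega$ for which $(u_\eps(\omega))$ is bounded in $L^p(Q)$.
\end{enumerate}
\end{thm}
{\it (The proof is given in Section~\ref{S:proof}.)}

\begin{remark}[Comparison with the original statement]\label{R:compare}
Suppose that $(u_\eps(\omega))$ is bounded for each $\omega\in\Omega_0$, as is needed for the cluster sets of \cite{HNV22} to be defined. Then (i) holds for all $\omega\in\Omega_0$, and (iv) gives $u_\eps(\omega)\tsq{\omega}v_\omega$ almost surely. This is exactly \cite[Theorem 3.15]{HNV22}.

Without that assumption the provisos in (i) and (iv) cannot be dropped, see Section~\ref{S:examples}. The one in (i) is only a matter of representatives: after setting $u_\eps(\omega):=0$ and $\nu_\omega:=\delta_0$ on the null set where the lower limit is infinite, (i) holds on all of $\Omega_0$. As for (iv), the convergence \eqref{eq:dirac} is what the last step of the original proof establishes.
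\end{remark}

\subsubsection{Proof of Theorem~\ref{T:main}}\label{S:proof}

We begin with sequences that take values in a compact space.

\begin{lemma}\label{L:compact}
Let $K$ be a compact metric space and let $Z_\eps:\Omega\to K$ be measurable. There are a subsequence and a Young measure $\{\mu_\omega\}$ on $K$ such that
\begin{equation}\label{eq:weak}
f(Z_\eps)\weakto\Big(\omega\mapsto\int_K f\,d\mu_\omega\Big)\quad\text{weakly in }L^2(\Omega)\text{ for all }f\in C(K).
\end{equation}
For $P$-a.a.~$\omega$ we have $\mu_\omega(K_\omega)=1$, where $K_\omega$ is the compact set of cluster points of the subsequence $(Z_\eps(\omega))$.
\end{lemma}
\begin{proof}
Let $E$ be a countable dense $\Q$-linear subspace of $C(K)$. Along a diagonal subsequence, $f(Z_\eps)$ has a weak limit $\Lambda f$ in $L^2(\Omega)$ for each $f\in E$. Fatou's lemma gives $\int_A\Lambda f\,dP\leq\int_A\limsup_{\eps\to0} f(Z_\eps)\,dP$ for all $A\in\mathcal F$, that is,
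\begin{equation}\label{eq:fatou}
\Lambda f(\omega)\leq\limsup_{\eps\to0}f(Z_\eps(\omega))=\max_{K_\omega}f\qquad\text{for $P$-a.a.~}\omega.
\end{equation}
Since $E$ is countable, for $\omega$ outside one null set the map $f\mapsto\Lambda f(\omega)$ is $\Q$-linear on $E$ and satisfies \eqref{eq:fatou} for all $f\in E$. Using \eqref{eq:fatou} for $\pm f$, we extend it by continuity to a linear functional $\ell_\omega$ on $C(K)$ with
\begin{equation*}
\min_{K_\omega}f\leq\ell_\omega(f)\leq\max_{K_\omega}f .
\end{equation*}
So $\ell_\omega$ is positive and $\ell_\omega(1)=1$. By the Riesz representation theorem it is integration against a Borel probability measure $\mu_\omega$, and the choice $f=\operatorname{dist}(\cdot,K_\omega)$ shows that $\mu_\omega(K_\omega)=1$. On the null set let $\mu_\omega$ be a fixed Dirac measure.

Both \eqref{eq:weak} and the measurability of $\omega\mapsto\int f\,d\mu_\omega$ pass from $E$ to $C(K)$ by uniform approximation. Measurability extends to indicators of Borel sets by the monotone class theorem.
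\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Consider the compact metrizable spaces
\begin{equation*}
H:=[-\infty,\infty]^{\sD_0},\qquad K:=[0,\infty]\times H .
\end{equation*}
We write $(r,z)$ for the points of $K$ and view $J_0$ as a weakly continuous injection of $\sB^p$ into $H$. For $\omega\in\Omega_0$ put
\begin{equation*}
R_\eps(\omega):=\|u_\eps(\omega)\|_{L^p(Q)},\qquad U_\eps(\omega):=J^\omega_\eps u_\eps(\omega)\in H,
\end{equation*}
and extend both by zero to $\Omega$. All coordinates of $Z_\eps:=(R_\eps,U_\eps)$ are measurable by Fubini's theorem. Let the subsequence, $\mu_\omega$ and $K_\omega$ be given by Lemma~\ref{L:compact}.
\smallskip

{\it Step 1. (Cluster points with $r<\infty$ are quenched limits).} Let $\omega\in\Omega_0$. We claim that
\begin{equation}\label{eq:cluster}
(r,z)\in K_\omega,\ r<\infty\qquad\Longrightarrow\qquad z=J_0v\ \text{ for some }v\in\CP(\omega)\text{ with }\|v\|_{\sB^p}\leq r.
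\end{equation}
Indeed, along a subsequence with $Z_\eps(\omega)\to(r,z)$, H\"older's inequality and Lemma~\ref{L:admissible} give
\begin{equation*}
|z(\varphi)|\leq\lim_{\eps\to0}R_\eps(\omega)\,\|\unf^*\varphi(\omega,\cdot)\|_{L^q(Q)}=r\|\varphi\|_{\sB^q}\qquad\text{for all }\varphi\in\sD_0 .
\end{equation*}
Hence $z$ is finite and $\Q$-linear, and it extends to a linear functional on $\sB^q$ of norm at most $r$. The function $v\in\sB^p$ representing this functional satisfies \eqref{eq:cluster}.

Since $K$ is compact, \eqref{eq:cluster} shows that $\CP(\omega)\neq\emptyset$ whenever $\liminf_{\eps\to0}R_\eps(\omega)<\infty$. Also, $\CP(\omega)$ is a Borel set: it is the union over $m\in\N$ of the preimages under $J_0$ of the compact sets $\{z:(r,z)\in K_\omega\text{ for some }r\leq m\}$.
\smallskip

{\it Step 2. (Definition of $\nu_\omega$, and proof of (i) and (ii)).} We apply \eqref{eq:weak} to $f=\min\{r^p,M\}$, take expectations and let $M\to\infty$. Monotone convergence gives
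\begin{equation}\label{eq:moment}
\ex{\int_K r^p\,d\mu_\omega}\leq\liminf_{\eps\to0}\ex{R_\eps^p}=\liminf_{\eps\to0}\|u_\eps\|_{\sB^p}^p<\infty .
\end{equation}
So for all $\omega$ in a set $\Omega_1\subset\Omega_0$ of full measure, $\mu_\omega$ is concentrated on $K_\omega\cap\{r<\infty\}$.

Define $\pi:K\to\sB^p$ by $\pi(r,z):=v$ if $z=J_0v$, and $\pi(r,z):=0$ if there is no such $v$. This map is Borel, because $J_0$ maps closed balls to compact sets, and hence $\sB^p$ to a $\sigma$-compact set. For $\omega\in\Omega_1$ let $\nu_\omega$ be the image of $\mu_\omega$ under $\pi$. For the other $\omega$, let $\nu_\omega$ be the Dirac measure at a point of $\CP(\omega)$ if $\omega\in\Omega_0$ and $\CP(\omega)\neq\emptyset$, and $\delta_0$ otherwise. Since $P$ is complete, $\{\nu_\omega\}$ is a Young measure.

By \eqref{eq:cluster}, for $\omega\in\Omega_1$ and $\mu_\omega$-a.a.~$(r,z)$ we have
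\begin{equation*}
\pi(r,z)\in\CP(\omega),\qquad \|\pi(r,z)\|_{\sB^p}\leq r,\qquad J_0\pi(r,z)=z .
\end{equation*}
The first relation, with our choice outside $\Omega_1$, gives (i). The second, with \eqref{eq:moment}, gives (ii). The third turns \eqref{eq:weak} into
\begin{equation}\label{eq:generate}
g(U_\eps)\weakto\Big(\omega\mapsto\int_{\sB^p}g(J_0v)\,d\nu_\omega(v)\Big)\quad\text{weakly in }L^2(\Omega)\text{ for all }g\in C(H).
\end{equation}

{\it Step 3. (Proof of (iii)).} By (ii), $u$ is well defined as a Bochner integral. Fix $\varphi\in\sD_0$ and consider the random variables $X_\eps(\omega):=U_\eps(\omega)(\varphi)$. Since $|X_\eps|\leq|Q|^{1/q}\sup|\varphi|\,R_\eps$, the constant $C:=\sup_\eps\ex{|X_\eps|^p}$ is finite. The truncation $\theta_M(t):=\max\{-M,\min\{t,M\}\}$ satisfies $|t-\theta_M(t)|\leq M^{1-p}|t|^p$. Hence \eqref{eq:generate} with $g(z)=\theta_M(z(\varphi))$ yields
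\begin{equation*}
\limsup_{\eps\to0}\left|\ex{X_\eps}-\ex{\int_{\sB^p}\theta_M\big((J_0v)(\varphi)\big)\,d\nu_\omega(v)}\right|\leq CM^{1-p}.
\end{equation*}
We let $M\to\infty$, using (ii) and dominated convergence, and obtain
\begin{equation*}
\ex{\int_Q(\unf u_\eps)\,\varphi\,dx}=\ex{X_\eps}\to(J_0u)(\varphi)=\ex{\int_Q u\varphi\,dx}.
\end{equation*}
As $(\unf u_\eps)$ is bounded in $\sB^p$ and $\sD_0$ is dense in $\sB^q$, this proves $u_\eps\ts u$.
\smallskip

{\it Step 4. (Proof of (iv)).} With $\varphi$ and $X_\eps$ as in Step~3, put $Y_\eps:=\arctan X_\eps$ and $Y(\omega):=\arctan\big((J_0v_\omega)(\varphi)\big)$. Since $\nu_\omega=\delta_{v_\omega}$, \eqref{eq:generate} gives both $Y_\eps\weakto Y$ and $Y_\eps^2\weakto Y^2$ in $L^2(\Omega)$. Therefore
\begin{equation*}
\ex{(Y_\eps-Y)^2}=\ex{Y_\eps^2}-2\ex{Y_\eps Y}+\ex{Y^2}\to0 .
\end{equation*}
Along a diagonal subsequence, $Y_\eps\to Y$ almost surely for all of the countably many $\varphi\in\sD_0$. This is \eqref{eq:dirac} on $\sD_0$, and linearity extends it to $\sD$.
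\end{proof}

\begin{remark}[The measure is generated by the sequence]\label{R:same}
Property \eqref{eq:generate} determines $\nu_\omega$ for $P$-a.a.~$\omega$, because $C(H)$ is separable and $J_0$ has a Borel inverse on its range. The measure of \cite{HNV22} also satisfies \eqref{eq:generate}, as one sees by inserting the bounded integrands $\pm\mathbf 1_A(\omega)\,g(U|_{\sD_0})$, $A\in\mathcal F$, into the inequality \cite[Theorem 3.20]{HNV22} by which it is constructed. Along a common subsequence the two measures thus agree almost surely, and ours can be used in the applications of that paper.
\end{remark}

\section{Two examples with unbounded realizations}\label{S:examples}

In this section we justify the provisos in parts (i) and (iv) of Theorem~\ref{T:main}. The examples play no role in the proof. We take $\Omega=\R^d/\mathbb Z^d$ with Lebesgue measure, $\tau_x\omega=\omega+x$ and $\eps=\frac1n$, and we write $u_n$ for $u_\eps$.

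\subsection{A realization without cluster points}

Fix $\omega_0\in\Omega_0$ and let $u_n(\omega,x):=n\mathbf 1_{\{\omega_0\}}(\omega)$. Then $u_n=0$ in $\sB^p$, while $(J_\eps^{\omega_0}u_n(\omega_0))(1)=n|Q|\to\infty$. So $\CP(\omega_0)$ is empty for every subsequence and carries no probability measure. For arbitrary representatives, (i) therefore cannot hold on all of $\Omega_0$.

\subsection{A Dirac measure without quenched convergence}

Since $P$ has no atoms, there are independent random variables $a_n$ on $\Omega$ with the standard exponential distribution. Choose measurable sets $B_n\subset Q$ with $|B_n|=2^{-n}|Q|$ and put
\begin{equation*}
u_n(\omega,x):=a_n(\omega)\,|B_n|^{-1/p}\,\mathbf 1_{B_n}(x).
\end{equation*}
Then $\|u_n(\omega)\|_{L^p(Q)}=a_n(\omega)$, so $(u_n)$ is bounded in $\sB^p$. For $\varphi\in\sD$ we have
\begin{equation*}
\big|(J^\omega_\eps u_n(\omega))(\varphi)\big|\leq a_n(\omega)\,|B_n|^{1/q}\sup|\varphi| .
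\end{equation*}
The right-hand side tends to zero almost surely, because $\sum_n\ex{a_n}|B_n|^{1/q}<\infty$. Hence $0$ is almost surely the only possible cluster point. For any subsequence, every Young measure satisfying (i) has $\nu_\omega=\delta_0$ almost surely.

On the other hand, for each subsequence $(n_k)$ and each $M>0$, independence gives
\begin{equation*}
P\big(a_{n_k}\leq M\text{ for all }k\big)=\prod_{k=1}^\infty(1-e^{-M})=0 .
\end{equation*}
So $(u_{n_k}(\omega))$ is almost surely unbounded in $L^p(Q)$, and it does not converge in the sense of Definition~\ref{D:quenched}. The boundedness in the last sentence of (iv) must therefore be assumed.

\end{document}
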